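# A Short Proof of Sparse Recovery for Earth Mover Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indyk and Price showed that a non-negative image with $n$ pixels can be recovered from $O(\epsilon^{-2}k\log(n/k))$ random linear measurements, with Earth-Mover error at most $\epsilon$ times that of its best $k$-sparse approximation. The decoding time is linear in the number of measurements. We give a short, self-contained proof of this theorem. Its error bounds are all deterministic. Randomness enters only through two union bounds, which show that the decoder is unlikely to abort. The proof also removes the hypothesis $k=\Omega(\log\log n)$.

## 1 Introduction

A *linear sketch* of a signal $x\in\mathbb R^n$ is a vector $Ax$, where the matrix $A$ has far fewer than $n$ rows. In *sparse recovery* one wants to compute from the sketch an estimate of $x$ that competes with every $k$-sparse vector, meaning every vector with at most $k$ non-zero entries.

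Indyk and Price [IP11] studied this problem for non-negative $\Delta\times\Delta$ images, with $n=\Delta^2$ and with error measured in the *Earth-Mover Distance* (EMD). The goal is to find $x^*$ such that

$$\|x-x^*\|_{EMD}\le \epsilon\min_{k\text{-sparse }x'}\|x-x'\|_{EMD}.\tag{1}$$

A factor $\epsilon<1$ is possible because $x^*$ need not be $k$-sparse. Their main result [IP11, Theorem 6.8] is a randomized scheme for (1) whose sketch length and decoding time are both $O(\epsilon^{-2}k\log(n/k))$.

**Results.** We reprove that result, for all $k$, as Theorem 5.5. The only outside result we use is linear-time selection [BFPRT73]. The deterministic schemes of [IP11], which lose logarithmic factors, are not treated here.

| | Sketch length and decoding time | Approx. | Failure probability | Restriction |
|---|---|---|---|---|
| [IP11] | $O(\epsilon^{-2}k\log(n/k))$ | $\epsilon$ | $k^{-\Omega(1)}$ | $k=\Omega(\log\log n)$ |
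| Theorem 5.5 | $O(\epsilon^{-2}k\log(n/k))$ | $\epsilon$ | $\epsilon^2/(k\log(n/k))$ | none |

**Connections and earlier work.** The minimum in (1) is the $k$-median cost of $x$, so the problem is closely tied to clustering in data streams. Backurs et al. [BIPRW15] obtain shorter sketches in some ranges, with approximation factors that grow with $k$ and with slower decoding. Ghazi et al. [GHK+23] adapt the argument of [IP11] to differential privacy, where the measurements are noisy but not compressed.

To our knowledge, the original proof is the only earlier proof of the theorem itself. It passes to the pyramid transform $y=Px$, whose coordinates are the cells of a quadtree, and then takes three substantial steps.

1. It finds a support for $y$ level by level. The analysis uses the Chernoff and McDiarmid inequalities, and an exchange argument that tracks errors between levels.
2. It estimates $y$ on that support by invoking the set query theorem of Price [Pri11]. That theorem rests on the component structure of random hypergraphs and on negative association.
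3. It inverts $P$ approximately by a two-stage non-linear procedure.

**Techniques.** We keep this outline, and the geometric lemma of [IP11] saying that $Px$ is nearly $K$-sparse for $K=O(\epsilon^{-2}k\log(n/k))$. We replace all three steps.

To find the support, we hash the whole quadtree into one table and keep the $K$ heaviest *buckets*, instead of a fixed number of cells per level. Hashing cannot increase the mass outside the top $K$ entries, so little is lost whatever the hash function. A count of subtrees shows that few cells survive. Similar searches through hashed trees appear in group testing [PS20, CN20], and counting subtrees is the method of Cheraghchi and Nakos [CN20]. Heavy buckets are used to narrow a search in [PS12].

To estimate the values, we use the peeling procedure of [Pri11], with means in place of medians. Each cell is hashed seven times and is estimated from four buckets that it has to itself. An estimate with error $\eta$ uses up at least $4|\eta|$ of the noise in the table and creates at most $3|\eta|$. Hence the initial noise bounds the total error. This gives less than the theorem of [Pri11], but it is enough here. Reasoning from a majority of unique neighbors is familiar from expander codes [SS96] and expander sketches [BGIKS08], as is the union bound that supplies those neighbors.

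Finally, we undo $P$ by a linear map. The map is the telescoping sum behind the usual quadtree bound on EMD [Cha02, IT03].

## 2 Preliminaries

**Notation.** We write $[N]=\{1,\dots,N\}$, and $e_i$ for the standard basis vectors. The vector $y_S$ agrees with $y$ on $S$ and vanishes on the complement $\overline S$. Logarithms are to base 2 unless marked. Set

$$\operatorname{tail}_K(y)=\min_{|H|\le K}\|y_{\overline H}\|_1,\qquad E(x)=\min_{k\text{-sparse }x'}\|x-x'\|_{EMD}.$$

**EMD.** We use the norm of [IP11]. For $v\in\mathbb R^{[\Delta]^2}$, the value $\|v\|_{EMD}$ is the minimum of

$$\sum_{p,p'}\gamma(p,p')\|p-p'\|_1+2\Delta\|z\|_1$$

over all ways of writing $v=\sum_{p,p'}\gamma(p,p')(e_p-e_{p'})+z$ with $\gamma\ge0$. In particular, $\|e_p-e_{p'}\|_{EMD}\le\|p-p'\|_1$ and $\|e_p\|_{EMD}\le2\Delta$. If $f:[\Delta]^2\to[0,2\Delta]$ is 1-Lipschitz for the $\ell_1$ distance, then pairing $f$ with each term gives

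$$\langle f,v\rangle\le\|v\|_{EMD}.\tag{2}$$

**Cells.** For $0\le i\le\log\Delta$, level $i$ partitions the image into $n/4^i$ square *cells* of side $2^i$. The set $G$ of all cells is a 4-ary tree under inclusion. A cell $q$ has side $s(q)$, set of children $C(q)$, and lower left pixel $c(q)$. A *rooted subtree* is a subset of $G$ closed under taking parents. We call $y\in\mathbb R^G$ *decaying* if $y\ge0$ and

$$\sum_{r\subseteq q}y_r\le2y_q\quad\text{for every }q\in G.$$

**Balls and buckets.** If $N$ balls are thrown independently and uniformly into $w$ buckets, then

$$\Pr[\text{at most }N-j\text{ buckets are occupied}]\le2^N(N/w)^j.\tag{3}$$

Indeed, some $j$ balls must land in buckets that are already occupied. There are at most $2^N$ choices of these balls, and each does so with probability at most $N/w$ given the earlier throws.

**Assumptions.** The setting is that of [IP11]. Images are non-negative, $\Delta$ is a power of two, $1\le k\le n/2$, and $0<\epsilon\le1$. Hash functions are fully random. An arithmetic operation or a lookup of a hash value takes unit time. Sparse vectors are returned as lists of entries.

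## 3 Framework for the proof

For $0<\delta\le1$, put $K=\lceil18\,\delta^{-2}k\log(n/k)\rceil$. We will construct linear maps $P$, $Q$ and $A'$ with the following properties.

- **A. (Sparsity.)** For every image $x\ge0$, the vector $Px\in\mathbb R^G$ is decaying and $\operatorname{tail}_K(Px)\le2\delta E(x)$.
- **B. (Invertibility.)** $QP$ is the identity, and $\|Qz\|_{EMD}\le2\|z\|_1$ for every $z\in\mathbb R^G$.
- **C. (Recovery.)** For each decaying $y$, with probability at least $1-1/K$ over $A'$, a decoder given $A'y$ returns $\hat y$ with $\|y-\hat y\|_1\le16\operatorname{tail}_K(y)$.

**Lemma 3.1.** *Suppose A, B and C hold with $\delta=\epsilon/64$. Sketch $x\ge0$ with $A=A'P$, decode $\hat y$, and return $x^*=Q\hat y$. Then (1) holds with probability at least $1-1/K$.*

*Proof.* When the decoder succeeds on $y=Px$,

$$\|x-x^*\|_{EMD}=\|Q(y-\hat y)\|_{EMD}\le2\|y-\hat y\|_1\le32\operatorname{tail}_K(y)\le64\,\delta E(x).\qquad\square$$

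## 4 Pyramid transform

The pyramid transform records the mass of each cell, weighted by its side:

$$(Px)_q=s(q)\sum_{p\in q}x_p.$$

### 4.1 Alignment with sparsity

The argument here is that of [IP11, Lemma 4.1].

**Lemma 4.1.** *The map $P$ has Property A.*

*Proof.* Let $y=Px$. The entries $j$ levels below a cell $q$ sum to $2^{-j}y_q$, so $y$ is decaying.

Let $x'$ attain $E(x)$, and let $Z$ be a set of $k$ pixels containing its support. Write $f(p)$ for the $\ell_1$ distance from $p$ to $Z$. Let $H$ consist of the cells $q$ that contain a pixel $p$ with $f(p)\le s(q)/\delta$.

On any level, each point of $Z$ accounts for at most $(2/\delta+2)^2\le16\delta^{-2}$ cells of $H$. Only $\lceil\log_4(n/k)\rceil\le\log(n/k)$ levels of $G$ have more than $k$ cells, and the other levels have at most $2k$ cells in total. Hence $|H|\le K$.

For a pixel $p$, the cells outside $H$ that contain $p$ have sides that are distinct powers of two below $\delta f(p)$. These sides sum to at most $2\delta f(p)$. Since $f$ vanishes on $Z$, inequality (2) gives

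$$\|y_{\overline H}\|_1\le2\delta\langle f,x\rangle=2\delta\langle f,x-x'\rangle\le2\delta E(x).\qquad\square$$

### 4.2 Invertibility

For a cell $q$ with parent $q^+$, put $d_q=e_{c(q)}-e_{c(q^+)}$. For the root, put $d_q=e_{c(q)}$. Define

$$Qz=\sum_{q\in G}\frac{z_q}{s(q)}\,d_q=\sum_{q\in G}\frac{z_q-2\sum_{r\in C(q)}z_r}{s(q)}\,e_{c(q)}.\tag{4}$$

**Lemma 4.2.** *The map $Q$ has Property B. If $z$ is given on a rooted subtree $S$ and vanishes elsewhere, then $Qz$ can be computed in $O(|S|)$ time.*

*Proof.* For each pixel $p$, the sum $QPe_p=\sum_{q\ni p}d_q$ telescopes to $e_p$. Every cell, including the root, has $\|d_q\|_{EMD}\le2s(q)$, so the norm bound follows from the triangle inequality.

Only cells of $S$ contribute to the last sum in (4). Those with a common corner $c(q)$ form a path, so one traversal of $S$ collects the coefficients. $\square$

## 5 Recovery from two hash tables

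### 5.1 Randomized $\ell_1/\ell_1$ recovery of decaying vectors

**Theorem 5.1.** *There are a random matrix $A'$ with $O(K)$ rows and an $O(K)$-time decoder that have Property C. The output is supported on a rooted subtree with fewer than $2K$ cells.*

> **Algorithm 5.1.**
>
> **Sketch matrix.** Let $w=2^{12}K$, and let $h,g_1,\dots,g_7:G\to[w]$ be independent, uniformly random functions. The matrix $A'$ stacks the matrices $A_1$ and $A_2$ given by
> $$A_1e_q=e_{h(q)},\qquad A_2e_q=e_{g_1(q)}+\dots+e_{g_7(q)}.$$
> Thus each cell throws one ball into the first table and seven into the second. The decoder receives $a=A_1y$ and $b=A_2y$.
>
> **Support step.** Let $B$ index the $K$ largest entries of $a$, with ties broken by index. Call a cell $q$ *marked* if $h(q)\in B$. Search from the root to find the set $S$ of marked cells all of whose ancestors are marked. Abort as soon as $2K$ such cells are found.
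>
> **Estimation step.** Start with $U=S$ and $\hat y=0$. A bucket of the second table is *private* to $q\in U$ if it holds exactly one of the $7|U|$ balls thrown by $U$, and that ball belongs to $q$. While $U\neq\emptyset$:
>
> 1. Choose $q\in U$ and a set $J$ of four buckets private to $q$. Abort if this is impossible.
> 2. Set $\hat y_q=\frac14\sum_{j\in J}b_j$.
> 3. Subtract $\hat y_qA_2e_q$ from $b$, then set $b_j=0$ for $j\in J$, and remove $q$ from $U$.
>
> Return $\hat y$.

**Lemma 5.2.** *The decoder runs in $O(K)$ time.*

*Proof.* Linear-time selection finds $B$ in $O(w)$ time, and the search inspects $O(K)$ cells.

For the estimation step, keep for each bucket a doubly linked list of its balls from $U$, and keep a queue of the cells with at least four private buckets. These take $O(K)$ time to build. Removing a cell changes at most seven lists, and a private bucket stays private until its cell is removed. So each of the fewer than $2K$ iterations takes constant time. $\square$

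### 5.2 Finding the support

**Lemma 5.3.** *If $y$ is decaying, then $\|y_{\overline S}\|_1\le2\operatorname{tail}_K(y)$ for every $h$. The support step aborts with probability at most $2^{-K}$.*

*Proof.* Let $H$ be any set of at most $K$ cells. Every cell outside $S$ is contained in an unmarked cell, so

$$\|y_{\overline S}\|_1\le2\sum_{q\text{ unmarked}}y_q=2\|a_{\overline B}\|_1\le2\|a_{\overline{h(H)}}\|_1\le2\|y_{\overline H}\|_1.$$

The first inequality uses decay. The second uses the choice of $B$ and $|h(H)|\le K$. The third holds because buckets outside $h(H)$ receive only cells outside $H$.

If the step aborts, then some rooted subtree with exactly $2K$ cells occupies at most $K$ buckets under $h$. This last event does not refer to $B$ or $y$. A rooted subtree is determined by listing, in breadth-first order, four bits per cell that say which children are present. So there are at most $2^{8K}$ such subtrees, and by (3) the event has probability at most

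$$2^{8K}\cdot2^{2K}(2K/w)^K=2^{-K}.\qquad\square$$

### 5.3 Estimating the values

**Lemma 5.4.** *Fix $S$ with $|S|<2K$. Whenever the estimation step finishes, $\|\hat y-y_S\|_1\le7\|y_{\overline S}\|_1$. It aborts with probability at most $1/(2K)$ over $g_1,\dots,g_7$.*

*Proof.* We track the noise $\nu=b-A_2y_U$ as $b$ and $U$ change. Initially $\nu=A_2y_{\overline S}$, so $\|\nu\|_1\le7\|y_{\overline S}\|_1$.

Consider the iteration that removes $q$, and let $\eta=\hat y_q-y_q$. For $j\in J$ we have $b_j=y_q+\nu_j$. Hence $\eta$ is the mean of $\nu$ over $J$, and $\|\nu_J\|_1\ge4|\eta|$. The iteration makes $\nu$ zero on $J$, since no other cell of $U$ has a ball there. Outside $J$, it subtracts $\eta$ from $\nu$ once for each of the three other balls of $q$. So $\|\nu\|_1$ falls by at least $4|\eta|-3|\eta|=|\eta|$. Summing over the iterations gives the error bound.

Now suppose the step aborts with $|U|=t\ge1$. At most $3t$ of the $7t$ balls of $U$ are alone in their buckets, so these balls occupy at most $(7t+3t)/2=5t$ buckets. Apply (3) to every non-empty subset of $S$. Since $\binom{2K}{t}\le(2eK/t)^t$ and $2e\cdot2^7\cdot7^2<2^{16}$, the probability of aborting is at most

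$$\sum_{t=1}^{2K}\binom{2K}{t}2^{7t}\Big(\frac{7t}{w}\Big)^{2t}\le\sum_{t=1}^{2K}\Big(\frac{t}{256K}\Big)^t\le\frac1{2K}\sum_{t\ge1}\frac{t}{128^t}\le\frac1{2K}.\qquad\square$$

*Proof of Theorem 5.1.* The matrix has $2w=O(K)$ rows, and Lemma 5.2 bounds the time. The set $S$ depends only on $y$ and $h$, so Lemma 5.4 applies after conditioning on $h$. The decoder therefore aborts with probability at most $2^{-K}+1/(2K)\le1/K$. Otherwise $\hat y$ is supported on the rooted subtree $S$, and

$$\|y-\hat y\|_1=\|y_S-\hat y\|_1+\|y_{\overline S}\|_1\le8\|y_{\overline S}\|_1\le16\operatorname{tail}_K(y).\qquad\square$$

### 5.4 Application to EMD recovery

**Theorem 5.5.** *For all $1\le k\le n/2$ and $0<\epsilon\le1$, there is a distribution over matrices $A$ with $m=O(\epsilon^{-2}k\log(n/k))$ rows that has the following property. For each non-negative image $x$, one can compute from $Ax$, in $O(m)$ time, a vector $x^*$ that satisfies (1) with probability at least*

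$$1-\frac{\epsilon^2}{k\log(n/k)}\ \ge\ 1-\frac1k.$$

*Proof.* Take $\delta=\epsilon/64$, so that $K=O(\epsilon^{-2}k\log(n/k))$ and $K\ge\epsilon^{-2}k\log(n/k)$. Lemma 4.1, Lemma 4.2 and Theorem 5.1 give Properties A, B and C, along with the bounds on length and time. Lemma 3.1 then gives (1). $\square$

The vector $x^*$ may have negative entries, which (1) allows. Appendix A shows how to avoid them when an application needs non-negative weights.

## Appendix A. Non-negative output

This step is not needed for Theorem 5.5. It is the top-down trimming of [IP11, Appendix A], with a shorter analysis.

Let $y=Px$ and $z=\max(\hat y,0)$, so that $\|y-z\|_1\le\|y-\hat y\|_1$. Define $z'$ from the top down, starting with $z'=z$ at the root. For the children $r$ of a cell $q$, put $z'_r=\lambda_qz_r$, where $\lambda_q\in[0,1]$ is the largest value for which $2\sum_{r\in C(q)}z'_r\le z'_q$. Only cells of $S$ need to be visited, so this takes $O(K)$ time. By (4), $Qz'\ge0$.

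**Claim A.1.** $\|y-z'\|_1\le4\|y-z\|_1$.

*Proof.* Let $q$ be a non-leaf cell, so that $y_q=2\sum_{r\in C(q)}y_r$. If $\lambda_q<1$, then

$$\sum_{r\in C(q)}|z_r-z'_r|=\sum_{r\in C(q)}z_r-\frac{z'_q}{2}\le\sum_{r\in C(q)}|z_r-y_r|+\frac{|y_q-z'_q|}{2}.$$

If $\lambda_q=1$, the left side is zero and the same upper bound holds. Summing over $q$ gives $\|z-z'\|_1\le\|y-z\|_1+\frac12\|y-z'\|_1$. By the triangle inequality, $\|y-z'\|_1\le2\|y-z\|_1+\frac12\|y-z'\|_1$, and the claim follows. $\square$

With $\delta=\epsilon/256$, the non-negative image $Qz'$ therefore meets all the guarantees of Theorem 5.5.
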